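\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathscr{P}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\fun}{\mathrm{Fun}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hop}{\mathrm{hop}}
\newcommand{\vop}{\mathrm{vop}}

\title{Cartesian 2-cells in double $\infty$-categories via retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

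\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ruit that companions and conjoints
in a double $\infty$-category produce cartesian and cocartesian 2-cells. The
source-target projection is a retract of one of its own base changes, and the
2-cell in question is the image of an evidently cartesian arrow under the
retraction. The triangle identities ensure that this image is again cartesian.
We also recover the characterizations of $\infty$-equipments.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An \textit{$\infty$-equipment} is a double $\infty$-category whose horizontal
arrows behave like profunctors. Ruit \cite{EquipI} uses these structures to
develop weighted colimits, Kan extensions and exact squares in a uniform way.
That development rests on the agreement of two descriptions. One asks that
vertical arrows have \textit{companions} and \textit{conjoints}, in the sense
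of Grandis--Par\'e \cite{GrandisPare}. The other asks that horizontal arrows
can be restricted along vertical ones.

The link between the two is \cite[Theorem 5.15]{EquipI}. Let $f : a \to x$
and $g : b \to y$ be vertical arrows of a double $\infty$-category $\P$, with
a companion $f_\circledast$ and a conjoint $g^\circledast$ respectively. The
theorem says that for each horizontal arrow $F : x \to y$, the composite of
$f_\circledast$, $F$ and $g^\circledast$ is the cartesian restriction of $F$
along $(f,g)$, and it makes a dual assertion about cocartesian extensions. It
appears below as Theorem \ref{thm.main}. The purpose of this article is to
prove it directly from the Segal condition.

\subsection{Earlier proofs}
For ordinary double categories, the result is found in the work of Shulman
\cite[Theorem 4.1]{Shulman}. He factors an arbitrary test 2-cell by pasting
units onto its sides, and checks existence and uniqueness by two pasting
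computations. Gepner--Haugseng--Kock \cite[Section A.4]{GHK} extended
Shulman's characterization (Corollary \ref{cor.equipments} below) to double
$\infty$-categories, with companions and conjoints taken in the homotopy double
category. Ruit's proof constructs an inverse to a functor between two pushouts
of double $\infty$-categories. It relies on the homotopy coherence of
companionships \cite{Comp} and on a pasting theorem \cite{Pasting}. Loubaton
\cite[Section 3.2]{Loubaton} builds on Ruit's results to treat Segal objects
in $(\infty,n)$-categories.

The shortest earlier route that we know of is to run Shulman's argument on
mapping spaces, which we understand to be the approach of \cite{GHK}. Each of
the two computations must then be promoted to a homotopy, natural in the test
2-cell and compatible with its prescribed boundary.

\subsection{The retract argument}
Our proof has two ingredients:
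\begin{itemize}
\item the projection $p : \P_1 \to \P_0^{\times 2}$ is a retract of the functor
$q : \P_3 \to \P_1^{\times 2}$ that forgets the middle of three composable
horizontal arrows, and $q$ is a base change of $p$
(Construction \ref{con.retract});
\item retracts of pullback squares are pullback squares, which gives a
criterion for a retraction to preserve a cartesian arrow
(Lemma \ref{lem.retract}).
\end{itemize}
The criterion is applied to one pair of composable arrows of $\P_3$. Each
triangle identity is used once, to establish a \textit{property} of a single
arrow. We never paste with a test 2-cell or construct homotopies relative to a
boundary, and we need no coherence or pasting theorem.

The idea of pasting with the units is the classical one from \cite{Shulman}.
Lemma \ref{lem.retract} is a variant of the standard fact that (co)cartesian
arrows for a fixed functor are closed under retracts \cite[Tag 04KA]{Kerodon}.
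What is new, as far as we know, is the reduction of the theorem to the
retraction of $q$ onto $p$. The converse implications in Section
\ref{section.equipments} follow the arguments of \cite{Shulman} and
\cite{EquipI}, and are included to keep the account self-contained.

\subsection*{Conventions}
We work with $\infty$-categories as in \cite{HTT}.
\begin{itemize}
\item Limits of $\infty$-categories are formed in the $\infty$-category
$\infty\Cat$, and (co)cartesian fibrations are meant in the
equivalence-invariant sense.
\item Two arrows of an $\infty$-category $\E$ are \textit{equivalent} if they
are equivalent as objects of $\fun([1],\E)$.
\item Vertical composition is written $\circ$, in the usual order. Horizontal
composition is written $\odot$, from left to right as in the pictures. Thus
$F \odot G$ is the arrow denoted $GF$ in \cite{EquipI}.
\end{itemize}

\section{Double \texorpdfstring{$\infty$}{infinity}-categories}

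This section only fixes definitions and notation, following \cite{EquipI}.

\subsection{Rows of 2-cells}

\begin{definition}
A \textit{double $\infty$-category} is a functor
$\P : \Delta^\op \to \infty\Cat$ whose Segal maps
\[
\P_n \to \P_1 \times_{\P_0} \dotsb \times_{\P_0} \P_1
\]
are equivalences. Its \textit{vertical arrows} are the arrows of $\P_0$. Its
\textit{horizontal arrows} and \textit{2-cells} are the objects and the arrows
of $\P_1$.
\end{definition}

\begin{notation}
Let $s,t : \P_1 \to \P_0$ be the restrictions to the vertices $0$ and $1$, and
let $u : \P_0 \to \P_1$ be the degeneracy. The \textit{source-target
projection} is
\[
p := (s,t) : \P_1 \to \P_0^{\times 2}.
\]
A 2-cell $\phi : F \to G$ \textit{with sides $(f,g)$} is a point in the fiber
of $\map(F,G) \to \map(pF,pG)$ above $(f,g)$. A path in this fiber is an
equivalence \textit{relative to the boundary}.

By the Segal condition, an arrow of $\P_n$ is a \textit{row}
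$(\phi_1,\dotsc,\phi_n)$ of 2-cells whose adjacent sides are identified. It is
invertible if all of its entries are. Its restriction to
$\{0,n\} \subset [n]$ is denoted by $\phi_1 \odot \dotsb \odot \phi_n$, and
likewise for objects. Since $\P$ is a functor, $\odot$ is associative, with
units given by $u$.
\end{notation}

\subsection{Companions and conjoints}

\begin{definition}\label{def.compconj}
A \textit{companion} of a vertical arrow $f : a \to x$ is a horizontal arrow
$f_\circledast : a \to x$ for which there are a \textit{unit}
$\eta : ua \to f_\circledast$ with sides $(\id_a,f)$ and a \textit{counit}
$\epsilon : f_\circledast \to ux$ with sides $(f,\id_x)$ such that
\[
\epsilon \circ \eta \simeq uf, \qquad
\eta \odot \epsilon \simeq \id_{f_\circledast}.
\]
A \textit{conjoint} of a vertical arrow $g : b \to y$ is a horizontal arrow
$g^\circledast : y \to b$ for which there are a \textit{unit}
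$\eta' : ub \to g^\circledast$ with sides $(g,\id_b)$ and a \textit{counit}
$\epsilon' : g^\circledast \to uy$ with sides $(\id_y,g)$ such that
\[
\epsilon' \circ \eta' \simeq ug, \qquad
\epsilon' \odot \eta' \simeq \id_{g^\circledast}.
\]
These data are called a \textit{companionship} and a \textit{conjunction}. In
each display, the first equivalence is the \textit{vertical triangle identity}
and the second is the \textit{horizontal triangle identity}.
\end{definition}

\begin{remark}
One may or may not require the triangle identities to hold relative to the
boundary. We never assume that they do, while the identities that we produce in
Corollary \ref{cor.counits} do. Our results therefore hold for both readings of
the definition.
\end{remark}

\begin{remark}\label{rem.duality}
The double $\infty$-category $\P^\hop$ is obtained by precomposing $\P$ with the
order-reversing involution of $\Delta$. The double $\infty$-category $\P^\vop$
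is given by $[n] \mapsto \P_n^\op$. Both operations exchange companionships
with conjunctions. The second also exchanges units with counits.
\end{remark}

\subsection{Cartesian arrows}

\begin{definition}
Let $p : \E \to \B$ be any functor. For an object $e$ and an arrow
$\phi : c \to d$ of $\E$, consider the square of spaces
\[
Q_p(e,\phi) :=
\begin{tikzcd}
\map_\E(e,c) \arrow[r]\arrow[d] & \map_\E(e,d) \arrow[d] \\
\map_\B(pe,pc) \arrow[r] & \map_\B(pe,pd).
\end{tikzcd}
\]
The arrow $\phi$ is \textit{$p$-cartesian} if $Q_p(e,\phi)$ is a pullback square
for all $e$; cf.\ \cite[Proposition 2.4.4.3]{HTT}. It is
\textit{$p$-cocartesian} if it is $p^\op$-cartesian. A 2-cell of a double
$\infty$-category is \textit{(co)cartesian} if it is so for the source-target
projection.
\end{definition}

By the functoriality of mapping spaces, $Q_p(e,\phi)$ is functorial in
$\phi \in \fun([1],\E)$. For the same reason, a morphism $p \to q$ in
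$\fun([1],\infty\Cat)$, given by a functor $i$ on domains, induces maps
$Q_p(e,\phi) \to Q_q(ie,i\phi)$. These are natural in $\phi$ and compatible with
the composition of such morphisms.

\section{Cartesian and cocartesian 2-cells}

We fix an arbitrary double $\infty$-category $\P$. The aim of this section is
to prove:

\begin{theorem}[{\cite[Theorem 5.15]{EquipI}}]\label{thm.main}
Suppose given a companionship $(f_\circledast,\eta,\epsilon)$ for
$f : a \to x$ and a conjunction $(g^\circledast,\eta',\epsilon')$ for
$g : b \to y$ in $\P$.
\begin{enumerate}
\item For every horizontal arrow $F : x \to y$, the 2-cell
\[
\epsilon \odot \id_F \odot \epsilon' :
f_\circledast \odot F \odot g^\circledast \to F
\]
with sides $(f,g)$ is cartesian.
\item For every horizontal arrow $G : b \to a$, the 2-cell
\[
\eta' \odot \id_G \odot \eta :
G \to g^\circledast \odot G \odot f_\circledast
\]
with sides $(g,f)$ is cocartesian.
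\end{enumerate}
\end{theorem}

The proof is given after two lemmas. The first one does not involve double
$\infty$-categories.

\begin{lemma}\label{lem.retract}
Let
\[
\begin{tikzcd}
\E \arrow[r,"i"]\arrow[d,"p"'] & \E' \arrow[r,"r"]\arrow[d,"q"]
  & \E \arrow[d,"p"] \\
\B \arrow[r] & \B' \arrow[r] & \B
\end{tikzcd}
\]
exhibit a functor $p$ as a retract of $q$ in $\fun([1],\infty\Cat)$. Suppose
that $\gamma$ and $\beta$ are composable arrows of $\E'$ such that:
\begin{enumerate}
\item[(a)] $\beta$ is $q$-cartesian,
\item[(b)] $\beta \circ \gamma$ is equivalent to $i\psi$ for some arrow $\psi$
of $\E$,
\item[(c)] $r\gamma$ is invertible.
\end{enumerate}
Then $r\beta$ is $p$-cartesian.
\end{lemma}

\begin{proof}
There is a morphism $\beta \circ \gamma \to \beta$ in $\fun([1],\E')$ whose
components are $\gamma$ and an identity. By (b), it gives a morphism
$\theta : i\psi \to \beta$. By (c), $r\theta$ is invertible. For $e \in \E$, we
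get a commutative diagram of squares
\[
\begin{tikzcd}
Q_p(e,\psi) \arrow[r,"i"]
  & Q_q(ie,i\psi) \arrow[r,"r"]\arrow[d,"\theta"']
  & Q_p(rie,ri\psi) \arrow[d,"r\theta"] \\
& Q_q(ie,\beta) \arrow[r,"r"] & Q_p(rie,r\beta).
\end{tikzcd}
\]
The top composite and the right vertical map are equivalences, so the bottom map
has a section. Hence $Q_p(e,r\beta) \simeq Q_p(rie,r\beta)$ is a retract of
$Q_q(ie,\beta)$, which is a pullback square by (a). A retract of a pullback
square is a pullback square, since its comparison map to the pullback is a
retract of an equivalence.
\end{proof}

\begin{construction}\label{con.retract}
The surjection $[3] \to [1]$ with fibers $\{0,1\}$ and $\{2,3\}$ defines a map
of cospans
\[
\bigl(\{0,1\} \to [3] \leftarrow \{2,3\}\bigr) \longrightarrow
\bigl(\{0\} \to [1] \leftarrow \{1\}\bigr)
\]
in $\Delta$. Each of the edges $\{0,3\}$ and $\{1,2\}$ of $[3]$ determines a
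section of this map. Applying $\P$, we obtain two retract diagrams with the same
left square:
\[
\begin{tikzcd}
\P_1 \arrow[r,"i"]\arrow[d,"p"'] & \P_3 \arrow[r,"r"]\arrow[d,"q"]
  & \P_1 \arrow[d,"p"] \\
\P_0^{\times 2} \arrow[r,"u \times u"'] & \P_1^{\times 2} \arrow[r,"s \times t"']
  & \P_0^{\times 2},
\end{tikzcd}
\qquad
\begin{tikzcd}
\P_1 \arrow[r,"i"]\arrow[d,"p"'] & \P_3 \arrow[r,"m"]\arrow[d,"q"]
  & \P_1 \arrow[d,"p"] \\
\P_0^{\times 2} \arrow[r,"u \times u"'] & \P_1^{\times 2} \arrow[r,"t \times s"']
  & \P_0^{\times 2}.
\end{tikzcd}
\]
In terms of rows,
\begin{align*}
i\phi &= (us\phi,\phi,ut\phi), & q(\lambda,\phi,\mu) &= (\lambda,\mu), \\
r(\lambda,\phi,\mu) &= \lambda \odot \phi \odot \mu, & m(\lambda,\phi,\mu) &= \phi.
\end{align*}
The square that contains $m$ is a pullback by the Segal condition. By the
pasting law for pullbacks, so is the square that contains $i$.
\end{construction}

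\begin{lemma}\label{lem.rows}
Let $\rho = (\lambda,\phi,\mu)$ be an arrow of $\P_3$.
\begin{enumerate}
\item If $\phi$ is invertible, then $\rho$ is $q$-cartesian.
\item If $\lambda \simeq uf$ and $\mu \simeq ug$ for vertical arrows $f$ and
$g$, then $\rho \simeq i\psi$ for some 2-cell $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pullback square that contains $m$ gives equivalences
\[
\map(W,X) \simeq \map(qW,qX) \times_{\map(pmW,pmX)} \map(mW,mX),
\]
natural in $W,X \in \P_3$. If $\phi = m\rho$ is invertible, then composition
with $\rho$ induces equivalences on the two spaces involving $m$. So
$Q_q(W,\rho)$ is a pullback square, which proves (1). For (2), apply
$\fun([1],-)$ to the pullback square that contains $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Remark \ref{rem.duality}, assertion (2) is assertion (1) for $\P^\vop$. To
prove (1), put $K := f_\circledast \odot F \odot g^\circledast$ and consider the
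arrow
\[
\beta := (\epsilon,\id_F,\epsilon') :
(f_\circledast,F,g^\circledast) \to (ux,F,uy) = iF
\]
of $\P_3$. The 2-cell in the statement is
$\alpha := r\beta : K \to riF \simeq F$. It has sides $(f,g)$, so we may form a
second arrow
\[
\gamma := (\eta,\alpha,\eta') : (ua,K,ub) \to (f_\circledast,F,g^\circledast).
\]
Thus $\gamma$ and $\beta$ are the top and bottom rows of
\[
\begin{tikzcd}[column sep=large]
a \arrow[r,equal]\arrow[d,equal]\arrow[dr,phantom,"\scriptstyle\eta"]
  & a \arrow[r,"K"]\arrow[d,"f"]\arrow[dr,phantom,"\scriptstyle\alpha"]
  & b \arrow[r,equal]\arrow[d,"g"]\arrow[dr,phantom,"\scriptstyle\eta'"]
  & b \arrow[d,equal] \\
a \arrow[r,"f_\circledast" description]\arrow[d,"f"']
    \arrow[dr,phantom,"\scriptstyle\epsilon"]
  & x \arrow[r,"F" description]\arrow[d,equal]
    \arrow[dr,phantom,"\scriptstyle\id_F"]
  & y \arrow[r,"g^\circledast" description]\arrow[d,equal]
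    \arrow[dr,phantom,"\scriptstyle\epsilon'"]
  & b \arrow[d,"g"] \\
x \arrow[r,equal] & x \arrow[r,"F"'] & y \arrow[r,equal] & y.
\end{tikzcd}
\]
We check the hypotheses of Lemma \ref{lem.retract} for the first diagram of
Construction \ref{con.retract}.
\begin{enumerate}
\item[(a)] The middle entry of $\beta$ is an identity, so $\beta$ is
$q$-cartesian by Lemma \ref{lem.rows}(1).
\item[(b)] The outer entries of $\beta \circ \gamma$ are
$\epsilon \circ \eta \simeq uf$ and $\epsilon' \circ \eta' \simeq ug$, by the
vertical triangle identities. So Lemma \ref{lem.rows}(2) applies.
\item[(c)] Composing the row $(\eta,\epsilon,\id_F,\epsilon',\eta')$ in two ways
gives
\[
r\gamma \simeq \eta \odot (\epsilon \odot \id_F \odot \epsilon') \odot \eta'
\simeq (\eta \odot \epsilon) \odot \id_F \odot (\epsilon' \odot \eta').
\]
The three factors on the right are invertible, by the horizontal triangle
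identities. Hence $r\gamma$ is invertible.
\end{enumerate}
Therefore $\alpha = r\beta$ is cartesian.
\end{proof}

\section{Characterizations of \texorpdfstring{$\infty$}{infinity}-equipments}
\label{section.equipments}

We finish with the two consequences that are recorded as Corollaries 5.16 and
5.18 in \cite{EquipI}.

\begin{corollary}\label{cor.counits}
Let $f : a \to x$ be a vertical arrow of a double $\infty$-category $\P$.
\begin{enumerate}
\item A 2-cell $K \to ux$ with sides $(f,\id_x)$, respectively $(\id_x,f)$, is
cartesian if and only if it is the counit of a companionship, respectively a
conjunction.
\item A 2-cell $ua \to K$ with sides $(\id_a,f)$, respectively $(f,\id_a)$, is
cocartesian if and only if it is the unit of a companionship, respectively a
conjunction.
\end{enumerate}
\end{corollary}

\begin{proof}
By Remark \ref{rem.duality}, it is enough to treat a 2-cell
$\epsilon : K \to ux$ with sides $(f,\id_x)$. If it is a counit, apply Theorem
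\ref{thm.main} with $F = ux$ and $g = \id_x$, taking $g^\circledast = ux$ and
$\eta' = \epsilon' = \id_{ux}$.

Now let $\epsilon$ be cartesian. Then composition with $\epsilon$ is an
equivalence from the space of 2-cells $H \to K$ with sides $(h,k)$ to the space
of 2-cells $H \to ux$ with sides $(fh,k)$. So there is a 2-cell
$\eta : ua \to K$ with sides $(\id_a,f)$ such that
$\epsilon \circ \eta \simeq uf$ relative to the boundary.

Regard $\epsilon \circ \eta \simeq uf$ and
$\id_{ux} \circ \epsilon \simeq \epsilon$ as commutative triangles in $\P_1$.
The image of the first under $t$ and the image of the second under $s$ are both
the degenerate triangle $\id_x \circ f \simeq f$. They therefore glue to a
commutative triangle
\[
\begin{tikzcd}
(ua,K) \arrow[rr,"{(\eta,\epsilon)}"]\arrow[dr,"{(uf,\epsilon)}"']
  && (K,ux) \arrow[dl,"{(\epsilon,\id_{ux})}"] \\
& (ux,ux)
\end{tikzcd}
\]
in $\P_2$, whose slanted edges are the two degeneracies of $\epsilon$. Applying
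$\odot : \P_2 \to \P_1$ yields a triangle
$\epsilon \circ (\eta \odot \epsilon) \simeq \epsilon$ that lies above the
degenerate triangle $(f,\id_x) \circ (\id_a,\id_x) \simeq (f,\id_x)$. As
$\epsilon$ is cartesian, it follows that $\eta \odot \epsilon \simeq \id_K$
relative to the boundary.
\end{proof}

\begin{corollary}\label{cor.equipments}
For a double $\infty$-category $\P$, these conditions are equivalent:
\begin{enumerate}
\item all vertical arrows have companions and conjoints,
\item $p : \P_1 \to \P_0^{\times 2}$ is a cartesian fibration,
\item $p : \P_1 \to \P_0^{\times 2}$ is a cocartesian fibration.
\end{enumerate}
\end{corollary}

\begin{proof}
If (1) holds, then Theorem \ref{thm.main} supplies all the lifts required by (2)
and (3). Conversely, let $f : a \to x$ be a vertical arrow. Under (2), choose
cartesian lifts of $(f,\id_x)$ and $(\id_x,f)$ with target $ux$. Under (3),
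choose cocartesian lifts of $(\id_a,f)$ and $(f,\id_a)$ with source $ua$. In
either case, Corollary \ref{cor.counits} shows that these lifts exhibit a
companion and a conjoint of $f$.
\end{proof}

The $\infty$-equipments of \cite[Definition 5.19]{EquipI} are those double
$\infty$-categories that satisfy these conditions and are moreover locally
complete. As in \cite{EquipI}, local completeness is not needed for any of the
results above.

\end{document}
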